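\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ho}{{\mathrm{hom}}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\Large\noindent\bf A short proof of the homogenization of Griffith's criterion\\
for brittle laminates\par}

\vspace{24pt}

\begin{small}
\noindent{\bf Abstract.} A theorem of Negri states that the quasi-static
evolution of a crack across a fine anti-plane laminate converges to an evolution
which obeys Griffith's criterion, with the homogenized energy release and an
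effective toughness. We give a short, self-contained proof which does not
homogenize the elastic problem. If the stiffness matrices of the two phases have
the same determinant, the laminate is a stretched homogeneous body. If they do
not, every period contains an interface which the crack cannot cross. As a
by-product, the effective toughness is an explicit constant, possibly infinite,
and the limit does not depend on the subsequence.
\end{small}

\section*{Introduction}

An elementary example shows how much of a fine microstructure survives in a
rate-independent evolution. Let a crack advance along a line under an increasing
load $f(t)$, and let $q(l)$ be the ratio of the energy release at unit load to
the toughness, when the tip is at $l$. By Griffith's criterion, in the form given
by Negri and Ortner \cite{NO}, the tip runs until it meets the set
$\{f^2(t)\,q<1\}$; see \cite{N}, and \cite{RS} for a related description by
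monotone envelopes. Thus the evolution sees $q$ only through its infima over
intervals. For instance, if $q_n(l)=a(nl)\,q(l)$, with $a\ge0$ periodic and $q$
continuous, the limit evolution depends on the infimum of $a$ and not on its mean.

\medskip
In mechanics it is known that elastic contrast alone can toughen a laminate
\cite{HHBB}. Hsueh et al.\ \cite{HABRB} distinguish two causes: the fluctuation
of the stress, and the loss of stress intensity when the tip passes from a
compliant to a stiff layer. The latter is a classical effect. At such an
interface the singularity is weaker than the usual one \cite{ZW,EC}, so that
linear elastic fracture mechanics predicts an infinite crossing load, see
e.g.~\cite{RB}. The role of weak singularities in variational fracture was
studied by Chambolle, Giacomini and Ponsiglione \cite{CGP}.

\medskip
We now describe the result. Consider an anti-plane laminate with $n$ periods,
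crossed at a right angle by a crack. Let $\G_n$ be the energy release at unit
load, $G^c_n$ the toughness and $\ell_n(t)$ the position of the tip. The main
theorem of Negri \cite[Theorem 1.16]{N} identifies the limit of $\ell_n$, along a
convergent subsequence, with the unique solution of Griffith's criterion for the
homogenized energy release $\G_\ho$ and the toughness $G^c_\eff$ defined by
$\G_\ho/G^c_\eff=\Gamma\text{-}\liminf \G_n/G^c_n$. The proof in \cite{N} is the
only one we know of. It homogenizes the elastic problem with the Aubin--Lions
lemma, deduces a comparison between $\G_n$ and $\G_\ho$, and characterizes the
limit by recovery sequences. Finally it appeals to a variant, for the limit
problem, of the existence and uniqueness argument given for $\ell_n$.

We replace these steps with a single fact: on every non-degenerate compact
interval $I\subset(0,L)$,
\begin{equation}\label{e.key}
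   \lim_{n\to\infty}\ \inf_I \frac{\G_n}{G^c_n}=\inf_I\frac{\G_\ho}{G^c_*},
\end{equation}
where, in the notation of \S\ref{s.energy}, $G^c_*$ is the constant
\begin{equation}\label{e.star}
   G^c_*=\begin{cases}
   \dfrac{\max\{\mu_{A,1}G^c_A,\ \mu_{B,1}G^c_B\}}{\mu_{\ho,1}}
      &\text{if }\mu_{A,1}\,\mu_{A,2}=\mu_{B,1}\,\mu_{B,2},\\[8pt]
   +\infty&\text{otherwise.}\end{cases}
\end{equation}
In the first case \eqref{e.key} follows from a change of variable. This change of
variable and the resulting constant are due to Negri \cite[\S1.8]{N}, who treats
this case as an example. Our observation is that it is the only case in which the
limit crack can move: in all the others the weak singularity makes the infimum on
the left of \eqref{e.key} equal to zero. Given \eqref{e.key}, the theorem follows
in a few lines from one elementary proposition, which serves for both $\ell_n$
and the limit. The convergence of displacements, stresses and energies is never
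needed.

This route also settles, in the anti-plane setting, the question raised in
\cite{N} of whether $G^c_\eff$ is constant. Some information of this kind is in
fact needed for the uniqueness of the limit evolution, which does not follow from
the semi-continuity of $G^c_\eff$ alone (see Appendix \ref{a.ex}). On the other
hand, our proof is specific to the anti-plane setting, in which the theorem is
stated. We do not discuss the plane-strain extension outlined in \cite{N}, nor
the separate case of layers parallel to the crack.

\tableofcontents

\section{A horizontal crack across vertical layers}

The setting is that of \cite{N}. The body is $\Omega=(0,L)\times(-H,H)$ and the
cracks are $K_l=[0,l]\times\{0\}$, for $0<l\le L$. The Dirichlet boundary
$\partial_D\Omega$ consists of the two vertical sides without the origin, and the
datum $g$ is of class $H^{1/2}$ on each of its three segments. We denote by
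$\U_l$ and $\V_l$ the sets of functions in $H^1(\Omega\setminus K_l)$ which equal
$g$ and $0$, respectively, on $\partial_D\Omega$.

\subsection{Energies and change of variable}\label{s.energy}

Given two functions $\mu_1,\mu_2$ of $x_1$, bounded between positive constants,
set
\begin{equation}\label{e.energy}
  \E(l)=\min_{u\in\U_l}\ \tfrac12\int_{\Omega\setminus K_l}
  \mu_1|\partial_1u|^2+\mu_2|\partial_2u|^2\,dx .
\end{equation}
The quadratic form is coercive on $\V_l$, by Poincar\'e's inequality in the upper
and lower halves of $\Omega$. The function $\E$ is non-negative, and it is
non-increasing because $\U_l$ grows with $l$.

Material $A$ has moduli $\mu_{A,1},\mu_{A,2}>0$ and toughness $G^c_A>0$, and
likewise for $B$. Fix $\lambda\in(0,1)$. In the $n$-th laminate $A$ occupies the
region where $nx_1/L\in[k,k+\lambda)$ for some integer $k$, and $B$ occupies the
rest. This defines right continuous step functions $\mu_{n,1},\mu_{n,2},G^c_n$ on
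$[0,L]$. Let $\Lambda_n$ be the finite set of the endpoints of the layers. We
write $\E_n$ for the energy \eqref{e.energy} with coefficients $\mu_{n,i}$, and
$\E_\ho$ for the one with the constant coefficients
\[
  \mu_{\ho,1}=\Big(\frac{\lambda}{\mu_{A,1}}+\frac{1-\lambda}{\mu_{B,1}}\Big)^{-1},
  \qquad \mu_{\ho,2}=\lambda\mu_{A,2}+(1-\lambda)\mu_{B,2}.
\]

We will use the following change of variable three times. Let
$\psi:[0,L]\to[0,\psi(L)]$ be increasing and bi-Lipschitz. The substitution
$u(x)=\hat u(\psi(x_1),x_2)$ preserves the traces on the vertical sides. It turns
\eqref{e.energy} into the same problem on $(0,\psi(L))\times(-H,H)$, with tip
$\hat l$ and coefficients $\hat\mu_i$ given by
\begin{equation}\label{e.stretch}
  \hat l=\psi(l),\qquad \hat\mu_1\circ\psi=\psi'\mu_1,\qquad
  \hat\mu_2\circ\psi=\mu_2/\psi'.
\end{equation}

\begin{lemma}\label{l.smooth}
$\E$ is smooth on every open interval $U\subset(0,L)$ on which $\mu_1$ and
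$\mu_2$ are constant.
\end{lemma}

\begin{proof}
This is the usual domain variation. Let $l\in U$ and $\varphi\in C_c^\infty(U)$
with $\varphi(l)=1$. For small $|h|$ the map $\psi=\mathrm{id}+h\varphi$ is a
diffeomorphism of $[0,L]$ with $\mu_i\circ\psi=\mu_i$. By \eqref{e.stretch},
$\E(l+h)$ is the minimum over the fixed set $\U_l$ of the energy with
coefficients $\mu_1/(1+h\varphi')$ and $\mu_2(1+h\varphi')$. These depend
smoothly on $h$ in $L^\infty$. Hence the Euler--Lagrange equation is a linear
equation on $\V_l$ whose operator and right hand side are smooth in $h$, and the
operator is invertible by coercivity. So the minimizer, and with it the minimum,
is smooth in $h$.
\end{proof}

The energy releases are $\G_\ho=-\E_\ho'$ in $(0,L)$ and $\G_n=-\E_n'$ in
$(0,L)\setminus\Lambda_n$. As in \cite{N}, they are extended by
\[
  \G_n(l)=\liminf_{s\to l^+}\G_n(s)\quad\text{for }l\in\Lambda_n\cap(0,L),
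  \qquad \G_n(L)=\G_\ho(L)=0 .
\]
They are non-negative. Since the energies are monotone, we have
\begin{equation}\label{e.int}
  \int_a^b\G_n\,dl\le\E_n(a)-\E_n(b)\qquad\text{for }0<a<b\le L,
\end{equation}
and likewise for $\G_\ho$.

\subsection{Quasi-static evolutions}

Fix an initial crack length $L_0\in(0,L)$ and a load $f\in C^1([0,T])$ with
$f(0)=0$ and $f'>0$. With the datum $f(t)g$ the energy releases are
$G_n(t,l)=f^2(t)\G_n(l)$ and $G_\ho(t,l)=f^2(t)\G_\ho(l)$, where
$0\cdot\infty=0$.

Griffith's criterion involves only the ratio of energy release to toughness.
Given $q:[L_0,L]\to[0,+\infty]$, we call \emph{$q$-evolution} a non-decreasing,
right continuous function $\ell:[0,T)\to[L_0,L]$ such that $\ell(0)=L_0$ and, for
every $t\in[0,T)$,
\begin{itemize}
\item[i)] $f^2(t)\,q(\ell(t))\le1$;
\item[ii)] if $f^2(t)\,q(\ell(t))<1$, the right derivative $\dot\ell^+(t)$ exists
and vanishes;
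\item[iii)] if $\ell$ jumps at $t$, then $f^2(t)\,q\ge1$ on $[\ell^-(t),\ell(t))$.
\end{itemize}
Here $\ell^\pm$ denote the one-sided limits. We call $q$ \emph{admissible} if it
is integrable, it is finite and continuous at all but finitely many points,
$q(L)=0$, and
\begin{equation}\label{e.adm}
   q(l)=\liminf_{s\to l^+}q(s)\qquad\text{for every }l\in[L_0,L).
\end{equation}
The next statement is an abstract version of \cite[Proposition 1.3]{N}, from
which we take the formula and the idea of a barrier interval.

\begin{proposition}\label{p.evol}
If $q$ is admissible there is exactly one $q$-evolution, namely
\[
   \ell_q(t)=\inf S_t,\qquad\text{where}\quad
   S_t=\{l\in[L_0,L]:f^2(t)\,q(l)<1\}.
\]
\end{proposition}

\begin{proof}
{\bf I. Existence.} The sets $S_t$ contain $L$ and shrink as $t$ grows, so
$\ell_q$ is well defined and non-decreasing. On $[L_0,\ell_q(t))$ we have
$f^2(t)\,q\ge1$. This gives iii) and, after integration,
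\[
   0\le\ell_q(t)-L_0\le f^2(t)\,\|q\|_{L^1}=O(t^2),
\]
which settles all the requirements at $t=0$. Let $t>0$. Then
$S_t=\bigcup_{\tau>t}S_\tau$, so $\ell_q$ is right continuous at $t$. If
$\ell_q(t)\in S_t$, then $\ell_q(t)\in S_\tau$ for some $\tau>t$; thus $\ell_q$
is constant on $[t,\tau]$, and i) and ii) hold. Otherwise ii) is void and
$\ell_q(t)$ is a limit from the right of points of $S_t$, so i) follows from
\eqref{e.adm}.

{\bf II. Uniqueness.} Let $\ell$ be a $q$-evolution and $t>0$. For $\tau>t$,
condition i) gives $\ell(\tau)\in S_t$. Hence $\ell(t)\ge\ell_q(t)$, by right
continuity. Suppose that the inequality is strict, so that $S_t$ meets
$[L_0,\ell(t))$. By \eqref{e.adm}, $S_t\cap(L_0,\ell(t))$ is then infinite. It
thus contains a continuity point of $q$, and therefore an interval $[a,b]$ with
$a<b$. Note that $[a,b]\subset S_\tau$ for all $\tau\le t$.

Consider $z=\min\{\max\{\ell,a\},b\}$ on $[0,t]$. By iii), $z$ has no jumps. Its
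right derivative vanishes at every $\tau<t$: by ii) if $\ell(\tau)\in[a,b]$, and
by the right continuity of $\ell$ otherwise. A continuous function with zero
right derivative is constant, whereas $z(0)=a$ and $z(t)=b$. This is a
contradiction.
\end{proof}

By Lemma \ref{l.smooth}, \eqref{e.int} and the right continuity of $G^c_n$, the
ratio $q_n=\G_n/G^c_n$ is admissible on $[L_0,L]$. The quasi-static evolution in
the $n$-th laminate is the unique $q_n$-evolution, $\ell_n=\ell_{q_n}$.

\subsection{Infimum of the energy release over an interval}

Let $m=(\mu_{n,1}\,\mu_{n,2})^{1/2}$, a quantity which \eqref{e.stretch} leaves
unchanged. The exponent $\gamma$ in the next proof is the classical one
\cite{EC}. Deriving energy decay from a weighted Wirtinger inequality is the
method of Piccinini and Spagnolo \cite{PS}.

\begin{lemma}\label{l.arrest}
Fix $n$ and $l_*\in\Lambda_n\cap(0,L)$. Let $m_-$ and $m_+$ be the values of $m$
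in the layers to the left and to the right of $l_*$. If $m_-<m_+$, then
$\liminf_{l\to l_*^-}\G_n(l)=0$.
\end{lemma}

\begin{proof}
Apply \eqref{e.stretch} with $\psi'=(\mu_{n,2}/\mu_{n,1})^{1/2}$, so that the
energy becomes $\frac12\int m|\nabla u|^2$. Let $u$ be the minimizer when the tip
is at $\psi(l_*)$. Take polar coordinates $(r,\theta)$ at the tip, with the crack
at $\theta=\pm\pi$, and let $B_r$ be the disc of radius $r$ slit along the crack.
We consider only small radii, for which $m=m_+$ if $|\theta|<\pi/2$ and $m=m_-$
if $|\theta|>\pi/2$. Since $m_-<m_+$, there is $\gamma\in(\frac12,1)$ with
\[
   \tan^2(\gamma\pi/2)=m_+/m_- .
\]

{\bf I.} Every $w\in H^1(-\pi,\pi)$ with $w(0)=0$ satisfies
\begin{equation}\label{e.wirt}
   \gamma^2\int_{-\pi}^{\pi}m\,w^2\,d\theta\le\int_{-\pi}^{\pi}m\,|w'|^2\,d\theta .
\end{equation}
By symmetry it suffices to argue on $(0,\pi)$. Let $p=\gamma\cot(\gamma\theta)$
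for $\theta<\pi/2$ and $p=\gamma\tan(\gamma(\pi-\theta))$ for $\theta>\pi/2$. On
both pieces $p'+p^2=-\gamma^2$, and $mp$ is continuous at $\pi/2$ by the choice
of $\gamma$. Hence
\[
   m\,(|w'|^2-\gamma^2w^2)=m\,(w'-pw)^2+(mp\,w^2)'.
\]
Integration gives \eqref{e.wirt}, because $p(\pi)=0$ and
$0\le p\,w^2\le w^2/\theta\le\int_0^\theta|w'|^2\to0$ as $\theta\to0^+$.

{\bf II.} The function $D(r)=\int_{B_r}m|\nabla u|^2$ is absolutely continuous.
Test the Euler--Lagrange equation with $\eta\,(u-c)$, where $c$ is a constant and
the radial cut-off $\eta$ drops linearly from $1$ to $0$ between the radii $r$
and $r+\eps$. Letting $\eps\to0$ we get, for a.e.~$r$,
\[
   D(r)=\int_{-\pi}^{\pi}m\,(u-c)\,r\,\partial_ru\,d\theta .
\]
This identity is affine in $c$, so the exceptional set can be chosen
independently of $c$. For a.e.~$r$ we have $u(r,\cdot)\in H^1(-\pi,\pi)$, and we
take $c=u(r,0)$. By Young's inequality and \eqref{e.wirt},
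\[
  2\gamma D(r)\le\int_{-\pi}^{\pi}m\big(\gamma^2(u-c)^2+r^2|\partial_ru|^2\big)d\theta
  \le\int_{-\pi}^{\pi}m\big(|\partial_\theta u|^2+r^2|\partial_ru|^2\big)d\theta
  =rD'(r).
\]
Thus $r^{-2\gamma}D(r)$ is non-decreasing, and $D(r)=O(r^{2\gamma})$ as $r\to0$.

{\bf III.} Now let $\eta$ drop linearly from $1$ to $0$ between the radii $r$ and
$2r$, and let $c$ be the mean of $u$ on $B_{2r}$. The function $u-\eta\,(u-c)$ is
constant on $B_r$, so it is a competitor for the crack shortened by $r$. It
equals $u$ outside $B_{2r}$. By Poincar\'e's inequality on the slit disc and
scaling, its energy in $B_{2r}$ is at most
\[
   C\int_{B_{2r}}|\nabla u|^2+r^{-2}(u-c)^2\ \le\ C'D(2r)=O(r^{2\gamma}).
\]
Going back to the original variable and using \eqref{e.int}, we obtain
\[
   \int_{l_*-h}^{l_*}\G_n\,dl\le\E_n(l_*-h)-\E_n(l_*)=O(h^{2\gamma})=o(h)
   \qquad\text{as }h\to0^+ .
\]
Since $\G_n\ge0$, the lemma follows.
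\end{proof}

\begin{proposition}\label{p.key}
Let $G^c_*$ be given by \eqref{e.star} and let $q_*=\G_\ho/G^c_*$, which is zero
if $G^c_*=+\infty$. Then $\inf_Iq_n\to\inf_Iq_*$ for every $I=[a,b]$ with
$0<a<b<L$.
\end{proposition}

\begin{proof}
Suppose that $m$ takes different values in $A$ and $B$. For large $n$ the
interior of $I$ contains an interface with $m_-<m_+$. By Lemma \ref{l.arrest},
$\inf_Iq_n=0=\inf_Iq_*$.

Suppose now that $m$ is constant. Following \cite[\S1.8]{N}, let
$\psi_n(l)=\int_0^l\mu_{\ho,1}/\mu_{n,1}\,ds$. This map fixes the multiples of
$L/n$, so $|\psi_n-\mathrm{id}|\le L/n$. Averaging the identity
$\mu_{n,2}=m^2/\mu_{n,1}$ gives $\mu_{\ho,2}=m^2/\mu_{\ho,1}$. Therefore
$\psi_n'\,\mu_{n,1}=\mu_{\ho,1}$ and $\mu_{n,2}/\psi_n'=\mu_{\ho,2}$, and
\eqref{e.stretch} yields $\E_n=\E_\ho\circ\psi_n$. Differentiating, and taking
right limits on $\Lambda_n$, we get
\[
   q_n=\frac{\mu_{\ho,1}}{\mu_{n,1}\,G^c_n}\ \G_\ho\circ\psi_n\qquad\text{in }(0,L).
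\]
The first factor has minimum $1/G^c_*$, attained in every period. The second
converges uniformly on $I$ to the continuous function $\G_\ho\ge0$. The claim
follows.
\end{proof}

\subsection{Effective toughness and limit evolution}

For $l\in(0,L)$ one has \cite[Definition 4.1]{DM}
\begin{equation}\label{e.gamma}
  \Gamma\text{-}\liminf_{n\to\infty}q_n\,(l)
  =\lim_{\delta\to0^+}\ \liminf_{n\to\infty}\ \inf_{[l-\delta,\,l+\delta]}q_n .
\end{equation}
The effective toughness of \cite{N} is
\[
  G^c_\eff(l)=\frac{\G_\ho(l)}{\Gamma\text{-}\liminf_{n}q_n\,(l)},
\]
with $G^c_\eff(l)=+\infty$ whenever the numerator or the denominator vanishes, in
particular for $l=L$. Here $n$ may run along any fixed subsequence. Part (b) and
the last assertion of part (c) below form Theorem 1.16 of \cite{N}.

\begin{theorem}\label{t.main}
\begin{itemize}
\item[\rm(a)] Whatever the subsequence, $G^c_\eff(l)=G^c_*$ wherever
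$\G_\ho(l)\ne0$.
\item[\rm(b)] There is exactly one non-decreasing, right continuous function
$\ell_\ho:[0,T)\to[L_0,L]$ such that $\ell_\ho(0)=L_0$ and, for every
$t\in[0,T)$,
\begin{itemize}
\item[i)] $G_\ho(t,\ell_\ho(t))\le G^c_\eff(\ell_\ho(t))$;
\item[ii)] if this inequality is strict, $\dot\ell^+_\ho(t)$ exists and vanishes;
\item[iii)] if $\ell_\ho$ jumps at $t$, then $G_\ho(t,\cdot)\ge G^c_\eff$ on
$[\ell_\ho^-(t),\ell_\ho(t))$.
\end{itemize}
\item[\rm(c)] For $0\le t<\tau<T$ the whole sequence satisfies
\begin{equation}\label{e.squeeze}
  \ell_\ho(t)\le\liminf_{n\to\infty}\ell_n(\tau)
  \le\limsup_{n\to\infty}\ell_n(\tau)\le\ell_\ho(\tau).
\end{equation}
In particular, if $\ell$ is the pointwise limit of a subsequence of $\ell_n$,
then $\ell^+=\ell_\ho$ in $[0,T)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{p.key} and the continuity of $q_*$ in $(0,L)$, the right
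hand side of \eqref{e.gamma} equals $q_*(l)$ along every subsequence.

(b) By (a), $G^c_\eff>0$ and $\G_\ho/G^c_\eff=q_*$ at every point, including
those where $\G_\ho=0$. Hence the conditions in (b) say precisely that $\ell_\ho$
is a $q_*$-evolution. The function $q_*$ is admissible, being integrable and
continuous on $[L_0,L)$ and zero at $L$. So Proposition \ref{p.evol} applies, and
$\ell_\ho=\ell_{q_*}$.

(c) Let $l\in(L_0,L)$ and $I=[L_0,l]$. For every admissible $q$ and every time
$s$, the formula for $\ell_q$ gives
\[
   \ell_q(s)<l\quad\Longrightarrow\quad f^2(s)\inf_Iq<1
   \quad\Longrightarrow\quad\ell_q(s)\le l .
\]
If $\ell_\ho(\tau)<l$, then $f^2(\tau)\inf_Iq_*<1$. By Proposition \ref{p.key}
the same holds for $q_n$ when $n$ is large, and so $\ell_n(\tau)\le l$.

If $\liminf_n\ell_n(\tau)<l$, then $f^2(\tau)\inf_Iq_n<1$ for infinitely many
$n$, whence $f^2(\tau)\inf_Iq_*\le1$. As $0\le f(t)<f(\tau)$, we get
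$f^2(t)\inf_Iq_*<1$, and so $\ell_\ho(t)\le l$.

Since $l$ is arbitrary and all evolutions take values in $[L_0,L]$, this proves
\eqref{e.squeeze}. For a pointwise limit $\ell$ we obtain
$\ell_\ho(t)\le\ell(\tau)\le\ell_\ho(\tau)$, and it remains to let $\tau\to t^+$.
\end{proof}

\begin{remark}
By \eqref{e.squeeze} the whole sequence $\ell_n$ converges to $\ell_\ho$ at every
continuity point of $\ell_\ho$, hence weakly$^*$ in $BV(0,T)$. A diagonal
argument on the countable set of jumps then provides subsequences which converge
at every time.
\end{remark}

\begin{remark}
If $\mu_{A,1}\,\mu_{A,2}\ne\mu_{B,1}\,\mu_{B,2}$, Lemma \ref{l.arrest} and
Proposition \ref{p.evol} give $L_0\le\ell_n\le L_0+L/n$, whatever the load. This
is the case for any two isotropic phases with different shear moduli. A finite
toughness for such laminates requires a criterion which allows for renucleation,
as in \cite{HABRB}.
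\end{remark}

\appendix
\section{Semi-continuous toughness and non-uniqueness}\label{a.ex}

This appendix is not used in the proof. It shows that a continuous energy release
and an upper semi-continuous toughness, bounded between positive constants, do
not guarantee the uniqueness stated in Theorem \ref{t.main}(b). Take $f(t)=t$,
$L_0=1$, $L=T=3$ and
\[
   \G(l)=\big(2+\sqrt[3]{l-2}\,\big)^{-2}\ \text{ for }l<3,\qquad
   G^c(l)=1\ \text{ for }l\ne2,\qquad G^c(2)=3 .
\]
The continuous function $\ell(t)=\max\{1,\,2+(t-2)^3\}$ satisfies Griffith's
criterion. Indeed, for $t<1$ it is at rest and $t^2\G(1)<1$. For $t\ge1$ we have
$t^2\G(\ell(t))=1$, which equals $G^c(\ell(t))$ except at $t=2$, where it is
smaller and $\dot\ell(2)=0$. The function $\min\{\ell,2\}$ is a second solution,
because $t^2\G(2)<3$ for all $t<3$. Theorem \ref{t.main}(a) shows that such a
toughness cannot arise from the laminates considered here.

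\end{document}
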